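# A short proof of the Awata–Yamada formula for the Whittaker vector of the deformed Virasoro algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Awata and Yamada conjectured, and Yanagida proved, that the Whittaker vector of the deformed Virasoro algebra has factorized coefficients in the Macdonald basis. We give a short proof of its existence, its uniqueness and the formula. One commutator with the first Macdonald operator shows that, after a diagonal rescaling, any Whittaker vector is an exponential. The case of eigenvalue zero excludes singular vectors, and existence then follows by counting linear forms. We use no higher Macdonald operators, Pieri coefficients, residue computations or Kac determinant.

## 1. Introduction

### 1.1. The theorem

Let $q,t$ be indeterminates and let $K$ be a field containing $\mathbb Q(q,t)$. Put
$$r=q/t,\qquad \kappa=(1-q)(1-t^{-1}).$$
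The deformed Virasoro algebra [SKAO] has generators $T_d$ $(d\in\mathbb Z)$ and relations
$$\sum_{j\ge0}f_j\,\bigl(T_{l-j}T_{m+j}-T_{m-j}T_{l+j}\bigr)=-\frac{\kappa}{1-r}\,(r^l-r^{-l})\,\delta_{l+m,0},\tag{1}$$
where
$$\sum_{j\ge0} f_jx^j=\exp\sum_{n\ge1}\frac{(1-q^n)(1-t^{-n})}{1+r^n}\frac{x^n}{n}.$$

A *graded module* is a module $V=\bigoplus_{n\ge0}V_n$ with $T_dV_n\subset V_{n-d}$. A *Whittaker vector* with eigenvalue $L\in K$ is an element $v$ of $\widehat V=\prod_nV_n$ such that
$$T_1v=Lv,\qquad T_dv=0\quad(d\ge2).$$
A *singular vector* is a nonzero homogeneous vector of positive degree that is killed by every $T_d$ with $d\ge1$.

Let $\Lambda=K[p_1,p_2,\dots]$ be the ring of symmetric functions, with $\deg p_n=n$, and write $\partial_n=\partial/\partial p_n$. Set
$$\psi(z)=\exp\sum_{n\ge1}\frac{1-t^{-n}}{1+r^n}\frac{p_n}{n}z^n,\qquad D(z)=\sum_{d\ge0}D_dz^{-d}=\exp\sum_{n\ge1}(1-q^n)\,\partial_n\,z^{-n}.$$
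For $k\in K^\times$, the *Fock representation* [SKAO] is the graded module structure on $\Lambda$ given by
$$T(z)=\sum_{d}T_dz^{-d}=k\,\psi(z/r)D(z/r)^{-1}+k^{-1}\psi(z)^{-1}D(z).\tag{2}$$
Put $h=k+k^{-1}$. The *Verma module* $M_h$ is the universal graded module generated by a vector $|h\rangle$ of degree $0$ with $T_0|h\rangle=h|h\rangle$. It maps to $\Lambda$ by $|h\rangle\mapsto1$. A Whittaker vector is *normalized* if its component of degree $0$ is $1$, respectively $|h\rangle$.

Let $P_\lambda=P_\lambda(q,t)$ be the Macdonald functions. A box $s=(i,j)$ of $\lambda$ has arm $a(s)=\lambda_i-j$ and leg $l(s)=\lambda'_j-i$. Call $k$ *admissible* if $k^2q^jt^{-i}\ne1$ for all $i,j\ge1$.

**Theorem.** *Let $L\in K$.*

*(i) If $k$ is admissible, the Fock representation has exactly one normalized Whittaker vector with eigenvalue $L$, namely*
$$v=\sum_\lambda L^{|\lambda|}P_\lambda\prod_{s=(i,j)\in\lambda}\frac{k}{1-k^2q^jt^{-i}}\cdot\frac{q^{a(s)}}{1-q^{a(s)+1}t^{l(s)}}.\tag{3}$$

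*(ii) If $k$ and $k^{-1}$ are both admissible, for example if $k$ is an indeterminate, then $M_h\to\Lambda$ is an isomorphism. Hence $\widehat M_h$ has exactly one normalized Whittaker vector with eigenvalue $L$, and its image is (3).*

For $L\neq0$ the hypotheses on $k$ are also necessary; see the end of §6.

*Normalization.* We have scaled $z$ so that (3) holds exactly as printed in [AY] and [Y2]. The bosonized current displayed in [Y2] is our $T(r^{1/2}z)$, with modes $r^{-d/2}T_d$. This rescaling is an automorphism of (1). For that current the vector (3) has eigenvalue $r^{-1/2}L$, as one sees already in degree one. This harmless factor is omitted in [Y2].

### 1.2. Previous work

Awata and Yamada [AY] conjectured (3) and checked it for $|\lambda|\le8$. For generic $k$, the theorem is the main result of Yanagida [Y2], whose proof is the only one I know. (All comparisons refer to the arXiv version of February 2014.)

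That proof verifies the Whittaker equations on the series (3). For $T_1$ it uses the explicit Pieri coefficients and a summation of Garsia–Tesler type. For $T_d$ with $d\ge2$ it expands in powers of $k^2$ and uses the free-field forms of all higher Macdonald operators. It evaluates their products by iterated residues and concludes with an identity between sums of these residues. The isomorphism $M_h\cong\Lambda$ is taken from the Kac determinant formula [SKAO, BP]. See [Y3] for more on these Verma modules.

Several related works characterize series of this type by equations. Yanagida [Y1] treated the Virasoro algebra and Jack functions. Kaneko [K], Liu–Wang–Yang–Zhao [LWYZ] and Chen [C] give $q$-difference equations for Macdonald hypergeometric series, of which (3) is a confluent case. Cassia and Mishnyakov [CM] resum the deformed Virasoro constraints of matrix integrals into a single solvable equation. Ben Dali, Bonzom and Dołęga [BBD] characterize a two-alphabet series that specializes to the Whittaker vector, and refer to [Y2] for that identification.

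### 1.3. What is new

The contribution is the proof. We derive (3) from the Whittaker equations, and we obtain existence from the same computation. The proof of (i) is contained in §§3–5. Section 6 only reproves the known isomorphism in (ii), so that nothing depends on the Kac determinant. No lemma of [Y2] is assumed.

| Step | In [Y2] | Here |
|---|---|---|
| The equation for $T_1$ | Pieri coefficients and a summation identity | Only the support of the Pieri rule |
| The equations for $T_d$, $d\ge2$ | All higher Macdonald operators and iterated residues | One commutator, (7) |
| Existence | The two verifications above | A count of linear forms |
| No singular vectors | Kac determinant | The case $L=0$ of the formula |

Several ingredients are borrowed. Multiplying $T(z)$ by $\psi(z)$ to expose the Macdonald operator is an idea of [SKAO], and the operators $A_d$ below occur in [Y2]. The general strategy of combining constraints into a few equations is that of [Y1, K, CM]. Identity (8) is a variant of an identity for the operator $\nabla$ in [BGHT]. Identity (10) is a simple case of the commutator formulas for Neguț's operators [N, BBD]. Section 5 adapts the usual construction of a Whittaker vector from a dual PBW basis, as in [BFN, §8.4].

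## 2. Three standard facts

Define
$$E(z)=\exp\sum_{n\ge1}(1-t^{-n})\frac{p_n}{n}z^n,\qquad \eta(z)=\sum_{d\in\mathbb Z}\eta_dz^{-d}=E(z)D(z)^{-1}.$$
We use only the following properties of the basis $P_\lambda$.

**(M1)** The mode $\eta_0$ is the first Macdonald operator ([M, VI.4]; see [SKAO, BGHT] for this form):
$$\eta_0P_\lambda=\Bigl(1-\kappa\sum_{(i,j)\in\lambda}q^{j-1}t^{1-i}\Bigr)P_\lambda .$$

**(M2)** The function $\partial_1P_\lambda$ is a linear combination of the $P_{\lambda\setminus s}$, where $s$ is a removable box of $\lambda$. This follows from the Pieri rule [M, VI (6.24)], since $\partial_1$ is a scalar multiple of the adjoint of multiplication by $p_1$.

**(M3)** For $\alpha\in K$,
$$\Omega_\alpha:=\exp\sum_{n\ge1}\frac{(-1)^{n-1}\alpha^n}{1-q^n}\frac{p_n}{n}=\sum_\lambda\alpha^{|\lambda|}P_\lambda\prod_{s\in\lambda}\frac{q^{a(s)}}{1-q^{a(s)+1}t^{l(s)}}.$$

The last fact is a specialization of the Cauchy identity [M, VI (4.13)],
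$$\sum_\lambda P_\lambda(x)Q_\lambda(y)=\exp\sum_{n\ge1}\frac{1-t^n}{1-q^n}\frac{p_n(x)p_n(y)}n .$$
Indeed, by [M, VI (6.17), (6.19)], the substitution $p_n(y)\mapsto(b^n-c^n)/(1-t^n)$ sends $Q_\lambda$ to $\prod_{s=(i,j)}(bt^{i-1}-cq^{j-1})/(1-q^{a(s)+1}t^{l(s)})$. Take $b=0$ and $c=-\alpha$, and use $\sum_s(j-1)=\sum_sa(s)$.

The modes $T_d$, $D_d$ and $\eta_d$ lower degree by $d$. All sums of modes below are therefore finite on each $\Lambda_n$, and they act on $\widehat\Lambda$ degree by degree.

## 3. Commutation relations

Since $\psi(z)\psi(z/r)=E(z/r)$, formula (2) gives
$$k\,\psi(z)T(z)=D(z)+k^2\eta(z/r).$$
Write $\psi(z)=\sum_{j\ge0}\psi_jz^j$, so that $\psi_0=1$. The coefficient of $z^{-d}$ is
$$A_d:=D_d+k^2r^d\eta_d=k\sum_{j\ge0}\psi_jT_{d+j}\qquad(d\ge1).\tag{4}$$
Define a diagonal operator $\Delta$ by
$$\Delta P_\lambda=\prod_{(i,j)\in\lambda}(1-k^2q^jt^{-i})\cdot P_\lambda.\tag{5}$$
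It commutes with $\eta_0$ by (M1). It is invertible exactly when $k$ is admissible.

**Lemma 1.** *For every $k\in K^\times$,*
$$[D_1,\eta_d]=\kappa\,\eta_{d+1}\qquad(d\in\mathbb Z),\tag{6}$$
$$[A_1,\eta_0]=-\kappa\sum_{d\ge1}\eta_{1-d}A_d,\tag{7}$$
$$\Delta A_1=D_1\Delta.\tag{8}$$

*Proof of (6).* Since $D_1=(1-q)\partial_1$, we have $[D_1,\eta(z)]=\kappa z\,\eta(z)$.

*Proof of (7).* The coefficient of $z^{-1}$ in $\eta(z)D(z)=E(z)$ is zero. Together with (6), this gives
$$[D_1,\eta_0]=\kappa\eta_1=-\kappa\sum_{d\ge1}\eta_{1-d}D_d.\tag{9}$$
Next put $x=w/z$, and expand rational functions in powers of $x$. The operator $D(z)^{-1}$ is the substitution $p_n\mapsto p_n-(1-q^n)z^{-n}$, so
$$D(z)^{-1}E(w)=\frac{(1-x)(1-rx)}{(1-qx)(1-x/t)}\,E(w)D(z)^{-1}.$$
Since $(1-qx)(1-x/t)=(1-x)(1-rx)+\kappa x$, it follows that
$$z\Bigl(1-x+\frac{\kappa x}{1-rx}\Bigr)\eta(z)\eta(w)=(z-w)\,E(z)E(w)D(z)^{-1}D(w)^{-1}.$$
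The right side is antisymmetric in $z$ and $w$, so its constant term vanishes. The constant term of $z\,x^d\eta(z)\eta(w)$ is $\eta_{1-d}\eta_d$. Hence
$$[\eta_1,\eta_0]=-\kappa\sum_{d\ge1}r^{d-1}\eta_{1-d}\eta_d.\tag{10}$$
Adding $k^2r$ times (10) to (9) gives (7).

*Proof of (8).* By (M2) we may write $D_1P_\lambda=\sum_sc_sP_{\lambda\setminus s}$, where $s=(i,j)$ runs over the removable boxes. From $\kappa\eta_1=[D_1,\eta_0]$ and (M1) we get
$$\eta_1P_\lambda=-\sum_sc_s\,q^{j-1}t^{1-i}P_{\lambda\setminus s},\qquad\text{so}\qquad A_1P_\lambda=\sum_sc_s\,(1-k^2q^jt^{-i})P_{\lambda\setminus s}.$$
The factor in parentheses is the factor of the removed box in (5). Thus $\Delta A_1P_\lambda=D_1\Delta P_\lambda$. ∎

## 4. The formula and uniqueness

**Proposition 2.** *Let $k\in K^\times$, and let $v\in\widehat\Lambda$ be a Whittaker vector with eigenvalue $L$ and constant term $v_0$. Then $\Delta v=v_0\,\Omega_{kL}$.*

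*Proof.* Put $\alpha=kL$ and $y=\Delta v$. By (4), $A_1v=\alpha v$ and $A_dv=0$ for $d\ge2$. So (7) gives
$$[A_1,\eta_0]v=-\kappa\alpha\,\eta_0v.$$
Apply $\Delta$ to this equation and to $A_1v=\alpha v$. By (8), this replaces $A_1$ by $D_1$ and $v$ by $y$. Since $[D_1,\eta_0]=\kappa\eta_1$, we obtain
$$D_1y=\alpha y,\qquad(\eta_1+\alpha\eta_0)y=0.$$
The first equation and (6) give $(D_1-\alpha)\eta_dy=\kappa\eta_{d+1}y$. Applying $D_1-\alpha$ repeatedly to the second equation therefore yields
$$(\eta_{d+1}+\alpha\eta_d)y=0\qquad(d\ge0).$$

This says that $(1+\alpha/z)\,\eta(z)y$ contains no negative power of $z$. Multiply it by $E(z)^{-1}$, working in the ring $\prod_n\Lambda_n((z^{-1}))$. We find that $(1+\alpha/z)\,D(z)^{-1}y$ contains no negative power of $z$. It visibly contains no positive power either, so it equals its coefficient of $z^0$, which is $y$. Thus
$$D(z)^{-1}y=(1+\alpha/z)^{-1}y .$$
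In particular, $y$ is a joint eigenvector of the coefficients of $D(z)^{-1}$. Taking logarithms of the operator series and of its eigenvalue gives
$$(1-q^n)\,\partial_ny=\frac{(-1)^{n-1}\alpha^n}{n}\,y\qquad(n\ge1).$$
Hence every $\partial_n$ kills $y/\Omega_\alpha$. The constant term of $y$ is $v_0$, so $y=v_0\Omega_\alpha$. ∎

**Corollary 3.** *Let $k$ be admissible. Then any normalized Whittaker vector in $\widehat\Lambda$ with eigenvalue $L$ equals (3). Moreover, $\Lambda$ has no singular vector.*

*Proof.* By (M3) and (5), the series (3) is $\Delta^{-1}\Omega_{kL}$. A singular vector $v$ would be a Whittaker vector with $L=0$ and $v_0=0$. Then $\Delta v=0$, so $v=0$. ∎

## 5. Existence

For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_\ell)$, put $T_\lambda=T_{\lambda_\ell}\cdots T_{\lambda_1}$, so that the largest part acts first. Put $T_\varnothing=1$.

**Lemma 4.** *Let $V$ be a graded module with no singular vector. Let $0\ne x\in V_n$ with $n\ge1$, and let $m\ge1$ be the largest integer with $T_mx\ne0$. Then:*

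*(a) $T_lT_mx=0$ for all $l>m$;*

*(b) $T_\lambda x\neq0$ for some partition $\lambda$ of $n$ with $\lambda_1=m$.*

*Proof.* (a) Apply (1) to $x$. The right side is zero, because $l+m>0$. By the choice of $m$, all terms on the left other than $T_lT_mx$ vanish.

(b) If $m=n$, take $\lambda=(n)$. Otherwise apply induction on the degree to $T_mx$. By (a), the resulting partition has all its parts at most $m$, so we can prepend the part $m$. ∎

*Proof of Theorem (i).* By Corollary 3, only existence remains, and Lemma 4 applies to $\Lambda$.

By part (b), the linear forms $T_\lambda:\Lambda_n\to\Lambda_0=K$, for $\lambda\vdash n$, have no common zero other than $0$. There are $\dim\Lambda_n$ of them, so they form a basis of the dual space. Define $x_n\in\Lambda_n$ by
$$T_\lambda x_n=\delta_{\lambda,(1^n)}\qquad(\lambda\vdash n).$$
In particular $x_0=1$.

Let $n\ge1$. The partition supplied by (b) for $x_n$ can only be $(1^n)$. So $m=1$, which means that $T_dx_n=0$ for $d\ge2$. By (a), also $T_dT_1x_n=0$ for $d\ge2$. Together with $T_1^nx_n=1$, this gives
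$$T_\mu(T_1x_n)=\delta_{\mu,(1^{n-1})}\qquad(\mu\vdash n-1).$$
Hence $T_1x_n=x_{n-1}$. Therefore $\sum_nL^nx_n$ is a normalized Whittaker vector with eigenvalue $L$. ∎

## 6. The Verma module

*Proof of Theorem (ii).* We show that $M_h\to\Lambda$ is surjective and that $\dim M_{h,n}\le\dim\Lambda_n$.

*Surjectivity.* Give $\Lambda$ the symmetric bilinear form with $\langle1,1\rangle=1$ for which
$$p_n^\dagger=\frac{n\,r^n(1+r^n)(1-q^n)}{1-t^{-n}}\,\partial_n .$$
The monomials in the $p_n$ are orthogonal with nonzero norms, so the form is nondegenerate on each $\Lambda_n$. We have $\psi(z)^\dagger=D(1/(rz))$ and $D(z)^\dagger=\psi(1/(rz))$. By (2), the adjoint of $T_{-d}$ is therefore the operator $T_d$ with $k$ replaced by $k^{-1}$.

Let $n\ge1$. A nonzero vector of $\Lambda_n$ orthogonal to $\sum_{d\ge1}T_{-d}\Lambda_{n-d}$ would be singular for the parameter $k^{-1}$. Corollary 3 excludes this. So $\Lambda_n=\sum_{d\ge1}T_{-d}\Lambda_{n-d}$, and $1$ generates $\Lambda$.

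*Dimension.* Let $N\subset M_h$ be the span of all products of negative modes applied to $|h\rangle$. We claim that $T_lN_n\subset N$ for all $l\in\mathbb Z$, and argue by induction on $n$. The case $n=0$ is clear. For $d\ge1$ and $x\in N_{n-d}$, relation (1) expresses $T_lT_{-d}x$ as a linear combination of
$$x,\qquad T_{l-j}T_{j-d}x\quad(j\ge1),\qquad T_{-d-j}T_{l+j}x\quad(j\ge0).$$
These lie in $N$ by induction, since $x$ and $T_{j-d}x$ have degree less than $n$. This proves the claim, and so $N=M_h$.

The relations (1) are preserved by the anti-involution $T_d\mapsto T_{-d}$. Thus the graded dual $M_h^*$ is a graded module, with $T_d$ acting as the transpose of $T_{-d}$. Since $N=M_h$, this module has no singular vector, and its degree-zero part is one-dimensional. By Lemma 4(b), the linear forms $T_\lambda$ with $\lambda\vdash n$ separate the points of $M_{h,n}^*$. Hence $\dim M_{h,n}\le\dim\Lambda_n$. ∎

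**Necessity of the hypotheses.** Let $L\ne0$, and suppose that $\widehat\Lambda$ has a normalized Whittaker vector $v$ with eigenvalue $L$. By Proposition 2 and (M3), every Macdonald coefficient of $\Delta v$ is nonzero. So no eigenvalue of $\Delta$ vanishes, and $k$ is admissible. A normalized Whittaker vector in $\widehat M_h$ maps to one in each of the Fock representations with parameters $k$ and $k^{-1}$. Its existence therefore forces both to be admissible.
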